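\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mres}{\,\llcorner\,}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The convex hull property for collapsed soap films]{A short proof of the convex hull property\\ for collapsed soap films}
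\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King, Maggi and Stuvard proved that, in the capillarity model for soap films, a minimizer with a collapsed sheet outside the liquid has non-positive pressure and is contained in the convex hull of the wire frame. We give a short proof of both facts. It inserts a single lens of liquid into the minimizing sequence, so that no collapsed competitor has to be approximated. Beyond standard measure theory, the only inputs are Allard's rectifiability and regularity theorems.

\medskip

\noindent\textsc{Keywords:} soap films, capillarity, collapsing, convex hull property.

\medskip

\noindent\textsc{AMS Math Subject Classification (2020):} 49Q05 (primary), 49Q20, 53A10.
\end{abstract}

\maketitle

\section{Introduction}

In the {\bf soap film capillarity model} of \cite{MSS,KMS1}, a film is a region of prescribed volume whose boundary spans a wire frame and has least possible area. Along a minimizing sequence $\{E_j\}_j$, two sheets of the boundary may be pressed together. The limit is then a pair $(K,E)$. The set $E$ is the region still occupied by liquid. The set $K$ consists of the free boundary of $E$, which has constant mean curvature $\lambda$, and of {\bf collapsed} sheets, which are minimal and count twice. King, Maggi and Stuvard \cite{KMS2} proved that:
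\begin{enumerate}
\item[(i)] a collapsed sheet outside the liquid forces $\lambda\le0$ (Theorem \ref{thm sign});
\item[(ii)] the inequality $\lambda\le 0$ confines the film to the convex hull of the wire (Theorem \ref{thm hull}).
\end{enumerate}
This note gives a shorter and self-contained proof of these results.

The mechanism behind (i) was found in \cite{KMS2}. A collapsed sheet can absorb a volume $t$ of liquid at an area cost of ${\rm O}(t^2)$, while draining that volume from $E$ changes the area by $-\lambda\,t+{\rm O}(t^2)$. The difficulty is that the modified pair is still collapsed, so it is not a competitor. In \cite{KMS2} it is approximated by competitors, through a one-sided thickening of the entire collapsed set. This requires the smoothness of $K$ on a dense open set, an orientation, tubular neighborhoods that degenerate at the singular set, and the lower semicontinuity of the minimum with respect to the volume. Later work extends the approximation step. In \cite{KMS3} the thickening is combined with the theory of Minkowski content. Novack \cite{Novack} approximates arbitrary collapsed pairs by an iterative construction, within the measure-theoretic theory of spanning of \cite{MNR}.

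We skip the approximation altogether, since the sets $E_j$ are competitors already. Let $G$ be a thin open lens around a small disk in the collapsed sheet, and put
\[
F_j=(E_j\setminus\cl G)\cup G\,.
\]
The boundary of $F_j$ still spans the wire, because it contains the closed surface $\pa G$. We pay the area of $\pa G$, which is twice the area of the disk up to ${\rm O}(t^2)$. We save the area of $G\cap\pa E_j$, which in the limit is at least twice the area of the disk, simply because $G$ is open. Nothing needs to be known about the shape of $E_j$, or about the regularity of $K$ away from one point.

\medskip

Section \ref{sec statements} contains the definitions and the statements. Sections \ref{sec sign} and \ref{sec hull} prove (i) and (ii), and make up the entire argument. Section \ref{sec class} is a complement: it points out a defect in the definition of the competition class, and shows that the proof does not rely on it.

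\section{Statements}\label{sec statements}

\subsection{Notation}
We work in $\R^{n+1}$, $n\ge2$, with the terminology of \cite{Simon,Maggi}. We write $\cl M$, $\conv(M)$ and $|M|$ for the closure, the convex hull and the Lebesgue measure of a set $M$, and $\pa^*E$ for the reduced boundary of $E$. A set $M$ is {\bf $\H^n$-rectifiable} if it is countably $n$-rectifiable and $\H^n(M)<\infty$. In this case $\Div^M$ is the tangential divergence along $M$. We use two theorems of Allard \cite{Allard}; see also \cite[Sections 42 and 24]{Simon}. In both, $U\subset\R^{n+1}$ is open.
\begin{enumerate}
\item[(R1)] If an $n$-varifold in $U$ has locally bounded first variation, and its weight $\mu$ has positive $n$-density $\mu$-a.e., then the varifold is rectifiable. In particular it is determined by $\mu$.
\item[(R2)] Let $M\subset U$ be $\H^n$-rectifiable and equal to the support of $\H^n\mres M$ in $U$. If $\int_M\Div^MX\,d\H^n=0$ for all $X\in C^\infty_c(U;\R^{n+1})$, then $M$ is a $C^1$ hypersurface near each of its points of density one, hence near $\H^n$-a.e. point.
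\end{enumerate}

\subsection{The soap film capillarity model}
The wire frame is a compact set $W\subset\R^{n+1}$, and $\Om=\R^{n+1}\setminus W$. Our only assumption is that {\it $\Om$ is connected}. This follows from hypothesis (A3) of \cite{KMS2}, by which the complements of all small closed tubular neighborhoods of $W$ are connected.

As in \cite{HP,DLGM}, we fix a non-empty family $\C$ of smooth embeddings of $\mathbb{S}^1$ into $\Om$ which contains every smooth embedding homotopic in $\Om$ to one of its members. A set is {\bf spanning} if it meets every $\gamma\in\C$. Let $\E$ be the class of open sets $F\subset\Om$ such that $\pa F$ is $\H^n$-rectifiable. We call $F$ {\bf admissible} if $F\in\E$, $|F|<\infty$ and $\Om\cap\pa F$ is spanning. For $\e>0$ we set
\[
A(F)=\H^n(\Om\cap\pa F)\,,\qquad \psi(\e)=\inf\big\{A(F):\mbox{$F$ is admissible, $|F|=\e$}\big\}\,.
\]

Let $\KK$ be the class of pairs $(K,E)$ such that $K$ is relatively closed in $\Om$, $\H^n$-rectifiable and spanning, and $E\subset\Om$ is open with $\Om\cap\cl(\pa^*E)=\Om\cap\pa E\subset K$. With each pair we associate the measure and the relaxed energy
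\[
\mu=\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\setminus\pa^*E)\,,\qquad \F(K,E)=\mu(\Om)\,.
\]
It is understood that $K$ is the support of $\mu$ in $\Om$. This normalization enters \cite{KMS2} through a lower density bound at every point of $K$. Without it, one could add an isolated point to $K$ anywhere.

\begin{definition}\label{def min}
A pair $(K,E)\in\KK$ is a {\bf generalized minimizer} of $\psi(\e)$ if $|E|=\e$, $\F(K,E)=\psi(\e)$, and there are admissible sets $E_j$ with $|E_j|=\e$ such that
\begin{equation}\label{sequence}
A(E_j)\to\psi(\e)\,,\qquad |E_j\Delta E|\to0\,,\qquad \mu_j:=\H^n\mres(\Om\cap\pa E_j)\weakstar\mu\quad\mbox{in $\Om$}\,.
\end{equation}
It is {\bf exteriorly collapsed} if $K\setminus\cl E\ne\emptyset$.
\end{definition}

Every generalized minimizer has a unique {\bf Lagrange multiplier} $\lambda\in\R$ such that
\begin{equation}\label{EL}
\int_K\Div^KX\,d\mu=\lambda\int_E\Div X\qquad\forall X\in C^\infty_c(\Om;\R^{n+1})\,.
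\end{equation}
This is part of \cite[Theorem 1.6]{KMS1}. We prove it again in Lemma \ref{lemma EL}, so that no result of \cite{KMS1,KMS2} is needed below.

\subsection{Main results}
The following is the main theorem of \cite{KMS2}.

\begin{theorem}[Convex hull property]\label{thm main}
Every exteriorly collapsed generalized minimizer $(K,E)$ of $\psi(\e)$ satisfies $K\subset\conv(W)$.
\end{theorem}

As in that paper, it is the combination of two statements.

\begin{theorem}\label{thm sign}
The Lagrange multiplier of an exteriorly collapsed generalized minimizer of $\psi(\e)$ satisfies $\lambda\le0$.
\end{theorem}

\begin{theorem}\label{thm hull}
If $(K,E)\in\KK$, $|E|<\infty$, and \eqref{EL} holds with $\lambda\le0$, then
\[
K\subset\conv\big(W\cap\cl(K\cup E)\big)\subset\conv(W)\,.
\]
\end{theorem}

For $\lambda<0$, a refinement with $W\cap\cl K$ in place of $W\cap\cl(K\cup E)$ is stated in \cite{KMS2}. It plays no role in Theorem \ref{thm main}, and Remark \ref{rmk flask} shows that in general the wetted part of the wire cannot be left out.

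Several ingredients of the proofs are familiar. Lemma \ref{lemma compare} is a form of Almgren's volume-fixing argument \cite{Almgren}, \cite[Section 29.6]{Maggi}. Local surgery on a minimizing sequence is the method of \cite{DLGM,KMS1}, and the fact that no loop of $\C$ fits in a ball contained in $\Om$ is also what preserves spanning in \cite{Novack}. Theorem \ref{thm hull} is a variant of the classical convex hull theorem for stationary varifolds \cite[Theorem 19.2]{Simon}. The simplification comes from the competitor \eqref{Fj}.

\section{Proof of Theorem \ref{thm sign}}\label{sec sign}

Let $(K,E)$ and $\{E_j\}_j$ be as in Definition \ref{def min}. If $X\in C^\infty_c(\Om;\R^{n+1})$ and $|t|$ is small in terms of $X$, then $f_t=\id+t\,X$ is a diffeomorphism which maps $\Om$ onto itself. For $\gamma\in\C$, the loop $f_t^{-1}\circ\gamma$ is homotopic to $\gamma$ in $\Om$. Hence $f_t(F)$ is admissible whenever $F$ is. The area formula gives
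\begin{align}
|f_t(F)|&=|F|+t\int_F\Div X+{\rm O}(t^2)\,|F|\,,\label{volume}\\
A(f_t(F))&=A(F)+t\int_{\Om\cap\pa F}\Div^{\pa F}X\,d\H^n+{\rm O}(t^2)\,A(F)\,,\label{area}
\end{align}
with constants that depend only on $X$. The first formula holds for every Borel set of finite volume. Since $\Om$ is connected and $0<|E|<|\Om|$, the distributional gradient of $1_E$ in $\Om$ is not zero. We may therefore fix
\[
Y\in C^\infty_c(\Om;\R^{n+1})\qquad\mbox{with}\qquad\int_E\Div Y=1\,.
\]

The first lemma says that volume errors of second order are harmless.

\begin{lemma}\label{lemma compare}
Let $a\in\R$. Suppose that, for each $t$ in a set of positive numbers accumulating at $0$, there are admissible sets $H^t_j$ which converge in $L^1$ to a set $H^t$ as $j\to\infty$. If, as $t\to0^+$,
\[
|H^t\Delta E|\to0\,,\qquad|H^t|=\e+{\rm O}(t^2)\,,\qquad\limsup_{j\to\infty}A(H^t_j)\le\psi(\e)+a\,t+{\rm O}(t^2)\,,
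\]
then $a\ge0$.
\end{lemma}

\begin{proof}
Let $g_s=\id+s\,Y$ and $\sigma=t^{3/2}$. By \eqref{volume}, $|g_{\pm\sigma}(H^t)|=\e\pm\sigma+{\rm o}(\sigma)$. Thus $|g_{-\sigma}(H^t_j)|<\e<|g_\sigma(H^t_j)|$ if $t$ is small and $j$ is large in terms of $t$. By continuity, $|g_s(H_j^t)|=\e$ for some $|s|<\sigma$. Then \eqref{area} gives $\psi(\e)\le A(g_s(H^t_j))\le(1+C\sigma)\,A(H^t_j)$, where $C$ depends only on $Y$. Letting $j\to\infty$ we find $0\le a\,t+{\rm O}(t^{3/2})$.
\end{proof}

\begin{lemma}\label{lemma EL}
There is a unique $\lambda\in\R$ for which \eqref{EL} holds. Moreover, after passing to a subsequence,
\begin{equation}\label{ELj}
\lim_{j\to\infty}\int_{\Om\cap\pa E_j}\Div^{\pa E_j}X\,d\H^n=\lambda\int_E\Div X\qquad\forall X\in C^\infty_c(\Om;\R^{n+1})\,.
\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, the multiplicity one varifolds of $\Om\cap\pa E_j$ converge in $\Om$ to a varifold $V$ with weight $\mu$. The left side of \eqref{ELj} is its first variation $\delta V(X)$. If $\int_E\Div X=0$, then by \eqref{volume} and \eqref{area} we can apply Lemma \ref{lemma compare} to $H^t_j=f_t(E_j)$ with $a=\delta V(X)$. Doing the same for $-X$, we get $\delta V(X)=0$. By linearity, \eqref{ELj} holds with $\lambda=\delta V(Y)$.

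In particular $|\delta V(X)|\le|\lambda|\,\H^n(\Om\cap\pa^*E)\,\sup|X|$. Since $K$ is rectifiable, $\mu$ has density at least one $\mu$-a.e. By (R1), $V$ is the rectifiable varifold with weight $\mu$, so $\delta V(X)=\int_K\Div^KX\,d\mu$. This proves \eqref{EL}. Uniqueness follows by taking $X=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sign}]
{\it Step one}: We construct the lens. In the open set $U=\Om\setminus\cl E$ we have $\mu=2\,\H^n\mres K$, and $\mu(U)>0$ because $U$ meets $K$. By \eqref{EL}, we can apply (R2) to $K\cap U$. Hence, in suitable coordinates $(z,y)\in\R^n\times\R$, there are an open ball $B$ with $\cl B\subset U$, a disk $D=\{|z|<r\}$, and a function $u\in C^1(\cl D)$ whose graph lies in $K\cap B$. Let $\Gamma$ be the graph of $u$ over $D$. Let $v(z)=c\,(r^2-|z|^2)$, with $c>0$ such that $\int_Dv=1/2$. For small $t>0$, the open set
\[
G=\big\{(z,y):z\in D\,,\ |y-u(z)|<t\,v(z)\big\}
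\]
satisfies $\Gamma\subset G$, $\cl G\subset B$ and $|G|=t$. Its boundary is the union of the graphs of $u\pm t\,v$. The Hessian of $\varphi(p)=\sqrt{1+|p|^2}$ is at most the identity, so $\varphi(p+q)+\varphi(p-q)\le2\,\varphi(p)+|q|^2$. Therefore
\begin{equation}\label{lens}
\H^n(\pa G)\le2\,\H^n(\Gamma)+t^2\int_D|\nabla v|^2\le\mu(G)+{\rm O}(t^2)\,.
\end{equation}

\medskip

\noindent{\it Step two}: We insert the lens into the minimizing sequence. The open sets
\begin{equation}\label{Fj}
F_j=(E_j\setminus\cl G)\cup G
\end{equation}
converge in $L^1$ to $E\cup G$. Each $F_j$ agrees with $E_j$ outside $\cl G$, contains $G$, and misses $\pa G$. Hence
\begin{equation}\label{bdry}
\pa F_j=(\pa E_j\setminus\cl G)\cup\pa G\,,
\end{equation}
and $F_j\in\E$. To see that $F_j$ is admissible, let $\gamma\in\C$. Then $\gamma\not\subset B$. Otherwise $\gamma$ would be homotopic in $B$ to a small circle in the non-empty open set $B\setminus K$, and this circle would be a loop of $\C$ missing $K$. Being connected, $\gamma$ therefore either meets $\pa G$ or is disjoint from $\cl G$. In the second case it meets $\pa E_j\setminus\cl G$, because $E_j$ is admissible. In both cases it meets $\pa F_j$.

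By \eqref{bdry}, $A(F_j)\le A(E_j)-\mu_j(G)+\H^n(\pa G)$. Since $G$ is open, $\liminf_j\mu_j(G)\ge\mu(G)$. So \eqref{lens} yields
\begin{equation}\label{cost}
\limsup_{j\to\infty}A(F_j)\le\psi(\e)+{\rm O}(t^2)\,.
\end{equation}

\medskip

\noindent{\it Step three}: We drain the extra volume from $E$. Multiply $Y$ by a smooth function which vanishes on $B$ and equals $1$ near $\cl E$. We get a field $X$, independent of $t$, with $X=0$ on $B$ and $\int_E\Div X=1$. The admissible sets $H^t_j=f_{-t}(F_j)$ converge in $L^1$ to $H^t=f_{-t}(E)\cup G$, and $|H^t\Delta E|\to0$ as $t\to0^+$. By \eqref{volume},
\[
|H^t|=(\e-t)+t+{\rm O}(t^2)=\e+{\rm O}(t^2)\,.
\]
The boundaries of $F_j$ and $E_j$ agree on the support of $X$. Thus \eqref{area}, \eqref{ELj} and \eqref{cost} give
\[
\limsup_{j\to\infty}A(H^t_j)\le\psi(\e)-\lambda\,t+{\rm O}(t^2)\,.
\]
By Lemma \ref{lemma compare}, $\lambda\le0$.
\end{proof}

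\section{Proof of Theorem \ref{thm hull}}\label{sec hull}

\begin{proof}[Proof of Theorem \ref{thm hull}]
Let $Z=W\cap\cl(K\cup E)$. As $Z$ is compact, for each point outside $\conv(Z)$ there is an open ball which contains $Z$ and whose closure omits that point. After a translation, it is therefore enough to show that $Z\subset\{|x|<R\}$ implies $K\subset\{|x|\le R\}$.

Let $\phi:[0,\infty)\to[0,1]$ be smooth and non-decreasing, zero exactly on $[0,R]$, and equal to $1$ near infinity. The field $X(x)=\phi(|x|)\,x$ has bounded gradient, and
\[
\nabla X=\phi(|x|)\,{\rm Id}+\phi'(|x|)\,\frac{x\otimes x}{|x|}\ge\phi(|x|)\,{\rm Id}\,.
\]
Hence $\Div^KX\ge n\,\phi(|x|)$ and $\Div X\ge0$.

We check that \eqref{EL} holds for $X$. The closed set $\cl(K\cup E)\cap\{|x|\ge R\}$ is disjoint from $W$. So we can cut off $X$ near $W$ without changing it near $\cl(K\cup E)$. Next we multiply by $\zeta(x/\rho)$, where $\zeta\in C^\infty_c(\R^{n+1})$ equals $1$ near the origin. Since $|X(x)|\le|x|$, the gradients of the resulting test fields stay bounded as $\rho\to\infty$. Since $\mu(\Om)$ and $|E|$ are finite, we can pass to the limit in \eqref{EL} by dominated convergence. Thus
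\[
n\int_K\phi(|x|)\,d\mu\le\int_K\Div^KX\,d\mu=\lambda\int_E\Div X\le0\,.
\]
It follows that the support $K$ of $\mu$ lies in $\{|x|\le R\}$.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\begin{remark}\label{rmk flask}
In Theorem \ref{thm hull} one cannot replace $Z$ by $W\cap\cl K$, even if $\lambda<0$. In $\R^3$, let $W_1$ be a smooth thick-walled flask, open at the top, whose inner wall coincides near the unit sphere with the cone $\{x_3=-|x|/2\}$. Let $E$ fill the flask up to the cap $K_1=\{|x|=1,\ x_3<-1/2\}$. This cap meets the wall orthogonally, and has mean curvature $-2$ with respect to the outer normal of $E$. High above the flask, place a horizontal round solid torus $W_2$. Let $K_2$ be the flat disk closing its hole, and let $\C$ consist of the loops linking $W_2$. With $W=W_1\cup W_2$ and $K=K_1\cup K_2$, the pair $(K,E)\in\KK$ satisfies \eqref{EL} with $\lambda=-2$. It does so even for fields that are only tangent to $\pa\Om$, as required in \cite{KMS2}. However, $W\cap\cl K\subset\{x_3\ge-1/2\}$, while $(0,0,-1)\in K$.
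\end{remark}

\section{Restricting the competition class}\label{sec class}

In the class $\E$, which we have taken from \cite{KMS1,KMS2}, the non-reduced part of a boundary is charged only once. Read literally, this is too generous. Suppose that $\pa W$ is of class $C^2$, as in \cite{KMS2}, and that $(K,E)$ is an exteriorly collapsed generalized minimizer. Add to $E\setminus K$ countably many balls, with disjoint closures in $\Om\setminus(K\cup\cl E)$ and arbitrarily small total volume and area, which accumulate exactly on the closure of $K\setminus\cl E$. The boundary of the new set in $\Om$ consists of $K$ and of the small spheres. So the set is admissible, and its area is as close as we like to $\H^n(K)<\F(K,E)$. This contradicts Lemma \ref{lemma compare}. On the literal reading, then, exterior collapsing never occurs.

This is an accident of the definition, since the model is meant to count collapsed sheets twice. The natural way to exclude such sets is to work in
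\[
\E_0=\big\{F\in\E:\H^n\big(\Om\cap(\pa F\setminus\pa^*F)\big)=0\big\}\,.
\]
The sets \eqref{Fj} need not belong to $\E_0$, because of the slit $E_j\cap\pa G$. The area of the slit is negligible, though, and we now show that it can be opened at no cost. The opening is one-sided, in the spirit of \cite[Lemma 3.2]{KMS2}, but it takes place on two explicit graphs.

\begin{theorem}\label{thm class}
Theorems \ref{thm main}, \ref{thm sign} and \ref{thm hull} remain true if $\E$ is replaced by $\E_0$ in the definition of admissible sets, and hence in those of $\psi(\e)$ and of generalized minimizers.
\end{theorem}

\begin{proof}
Diffeomorphisms preserve $\E_0$, so only step two in the proof of Theorem \ref{thm sign} has to be changed. Since $|E_j\cap B|\to0$, we may assume that $\sum_j|E_j\cap B|<\infty$. Then a.e. point of $B$ lies in only finitely many $E_j$, and in no $\pa E_j$. Consider the open sets
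\[
D_j^\pm=\big\{z\in D:(z,u(z)\pm t\,v(z))\in E_j\big\}\,.
\]
By Fubini's theorem and dominated convergence, for a.e. small $t$ we have $\H^n(D^\pm_j)\to0$, and $\H^n(\pa G\cap\pa E_j)=0$ for every $j$. These values of $t$ suffice for Lemma \ref{lemma compare}, and we fix one of them.

The function $w_j^\pm=j^{-1}\dist(\cdot\,,\R^n\setminus D_j^\pm)$ is $1$-Lipschitz, is positive exactly on $D_j^\pm$, and is at most $t\,v/2$ on $D$ for large $j$. Set
\[
G_j=\big\{(z,y):z\in D\,,\ -t\,v+w_j^-<y-u<t\,v-w_j^+\big\}\,,\qquad F_j'=(E_j\setminus\cl G)\cup G_j\,.
\]
No point of $\pa G$ lies in $F_j'$. The points of $\pa G\cap E_j$ are limits of points of $E_j\setminus\cl G$, and the other points of $\pa G$ lie in $\cl G_j$. Hence $\pa F_j'=\pa F_j\cup T_j$, where $T_j$ is the union of the graphs of $u\pm(t\,v-w_j^\pm)$ over $D_j^\pm$. In particular, $\Om\cap\pa F_j'$ is spanning. The graphs are uniformly Lipschitz, so $\H^n(T_j)\to0$. Also $|F_j'\Delta F_j|\to0$.

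Away from the rim of the lens, $F_j'$ coincides with one side of a Lipschitz graph near each point of $T_j$, of $\pa G\cap E_j$ and of $\pa G\setminus\cl E_j$. The rim and $\pa G\cap\pa E_j$ are $\H^n$-negligible, and $F_j'$ agrees with $E_j\in\E_0$ outside $\cl G$. Therefore $F_j'\in\E_0$. The sets $F_j'$ converge to $E\cup G$, satisfy \eqref{cost}, and agree with $E_j$ outside $\cl G$. So step three applies to them unchanged.
\end{proof}

\end{document}
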